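\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\PP}{\mathrm{P}}
\newcommand{\hf}{\tfrac12}
\newcommand{\defi}{\stackrel{\mathrm{def}}{=}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\FP}{FP}

\title{From heat traces to\\ singular quantum perturbation theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Voros's formulae for the $g\to0^+$ behavior of the
zeta-regularized determinants and spectral zeta functions of the
Schr\"odinger operators with potentials $q^M+gq^N$, for all even $N>M>0$.
The proof compares the quantum and classical partition functions by
convexity, then evaluates one double integral. It uses no WKB analysis,
and it holds locally uniformly in the complex energy.
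\end{abstract}

\section{Introduction}

This note gives a direct proof of the formulae by which Voros \cite{V1}
described spectral determinants in a singular perturbation limit.
The operators are the anharmonic oscillators on $L^2(\mathbb R)$,
\begin{equation}\label{H}
H_g\defi-\frac{\dd^2}{\dd q^2}+U_g(q),\qquad U_g(q)\defi q^M+gq^N,
\qquad N>M\ge2\ \text{both even},
\end{equation}
where $0\le g\le1$. Their eigenvalues $0<E_0(g)<E_1(g)<\cdots$ are
nondecreasing in $g$, and the $k$-th eigenfunction has parity $(-1)^k$.
Each $E_k(g)$ tends to $E_k(0)$ as $g\to0$. But the term $gq^N$ always
dominates at high energy, so a function of the whole spectrum need not have
a limit.

The problem has a second standard form (Symanzik scaling). Put
\begin{equation}\label{VR}
v\defi g^{-(M+2)/(N+2)},\qquad r\defi v^{2/(M+2)} .
\end{equation}
A dilation of $q$ by $r^{1/2}$ gives the unitary equivalences
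\begin{equation}\label{SYM}
rH_g\simeq\hat H(v)\defi-\frac{\dd^2}{\dd q^2}+q^N+vq^M,\qquad
rH_0\simeq\hat H_0(v)\defi-\frac{\dd^2}{\dd q^2}+vq^M,
\end{equation}
and the limit $g\to0$ becomes $v\to+\infty$.

Voros found the behavior of the determinants in this limit, first at zero
energy for special exponents \cite{VQ}, then in general \cite{V1}.
His derivation has three stages. The determinants are identified with
boundary values of canonically normalized recessive solutions (see
\cite{VQ,V3}). The coupled and uncoupled solutions are then matched through
their WKB forms, a step argued without error bounds. Lastly, the divergent
integral $\int_0^\infty(q^N+vq^M+\lambda)^{1/2}\dd q$ is expanded for large
$v$ by following the moving, sometimes confluent, poles of its Mellin
transform in $v$. The sequel \cite{V2} checks the last stage for $N=4$ with
elliptic integrals, and carries the matching into a complex sector.
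We know of no other derivation. (The Wronskian formulae of \cite{FL}, for
instance, concern perturbations of compact support.)

For the quartic oscillator ($M=2$, $N=4$), the formulae in question read
\begin{align*}
\det(H_g-E)&\sim\e^{-2/(3g)}\,\e^{(\frac12\log g-2\log2)E}\det(H_0-E),\\
\sum_kE_k(g)^{-1}&=-\hf\log g+\hf(\gamma+5\log2)+o(1).
\end{align*}
We will obtain them, and their versions for all $N$ and $M$, without any of
the three stages above. The quantum and classical partition functions differ
by $O(t^{1/2})$ {\sl uniformly in the coupling constant}. Hence, by dominated
convergence, everything singular in the limit is classical. The classical
part is needed only at zero energy, where it is a product of Gamma functions.
Expanding that product at two points gives the two prefactors.

The paper is arranged as follows. Sec.~2 sets up the spectral functions and
states the Feynman--Kac formula, our only input beyond elementary spectral
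theory and classical special functions. Sec.~3 proves the uniform bound and
deduces the comparison formula (\ref{CMP}). Sec.~4 evaluates its classical
term. Sec.~5 reads off the results of \cite{V1}: eqs.~(\ref{ASF}), (\ref{AS})
for the determinants and eqs.~(\ref{ASR}), (\ref{Z1}), (\ref{RF}) for the zeta
functions. One sign in \cite{V1} needs correcting, as explained at the end of
Sec.~5.1.

\section{Some notions from spectral theory}

We write $\mu(n)\defi\frac12+\frac1n$, $\psi\defi\Gamma'/\Gamma$ and
$\gamma\defi-\psi(1)$. The symbol $\FP$ denotes the constant term of a
Laurent expansion. Constants $C$ depend only on $N$ and $M$. A superscript
$+$ (resp.\ $-$) restricts a sum or product to even (resp.\ odd) $k$.

\subsection{Partition functions}

The parity-split, full and skew partition functions are, for $t>0$,
\[
\theta_g^\pm(t)\defi{\sum_k}^{\pm}\e^{-tE_k(g)},\qquad
\theta_g\defi\theta_g^++\theta_g^-,\qquad
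\theta_g^\PP\defi\theta_g^+-\theta_g^- ,
\]
and the classical partition function is
\begin{equation}\label{TCL}
\theta_g^\cl(t)\defi(4\pi t)^{-1/2}\int_{\mathbb R}\e^{-tU_g(q)}\,\dd q .
\end{equation}
By homogeneity, $\theta_0^\cl(t)=c\,t^{-\mu(M)}$ for a constant $c$.

The Feynman--Kac formula (\cite{Si}, Sec.~6), valid for any continuous
nonnegative potential, says that $\e^{-tH_g}$ has the continuous kernel
\begin{equation}\label{FK}
\begin{split}
K_t(q,q')&=(4\pi t)^{-1/2}\,\e^{-(q-q')^2/(4t)}\,
\bigl\langle\e^{-tW(q,q')}\bigr\rangle,\\
W(q,q')&\defi\int_0^1U_g\bigl((1-\tau)q+\tau q'+\sqrt t\,\omega_\tau\bigr)\,\dd\tau .
\end{split}
\end{equation}
Here $\langle\cdot\rangle$ is the average over a Brownian bridge $\omega$.
All we use about it is that $\omega_\tau$ is a centered Gaussian variable of
variance $2\tau(1-\tau)$. Expanding the kernel in eigenfunctions gives
\begin{equation}\label{TR}
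\theta_g(t)=\int_{\mathbb R}K_t(q,q)\,\dd q,\qquad
\theta_g^\PP(t)=\int_{\mathbb R}K_t(q,-q)\,\dd q .
\end{equation}

\subsection{Zeta functions and determinants}

For real $E<E_0(g)$, the zeta functions and determinants are defined by
\[
Z_g^\pm(s;E)\defi{\sum_k}^{\pm}(E_k(g)-E)^{-s},\qquad
{\det}^\pm(H_g-E)\defi\exp\bigl[-\partial_sZ_g^\pm(s;E)\bigr]_{s=0},
\]
with analytic continuation in $s$. We put $Z_g^\pm(s)\defi Z_g^\pm(s;0)$.
The full and skew versions are $Z=Z^++Z^-$, $Z^\PP=Z^+-Z^-$,
$\det={\det}^+{\det}^-$ and ${\det}^\PP={\det}^+/{\det}^-$.

Secs.~3--4 will show in passing that $Z_g^\pm(s)$ converges for $\Re s>1$ and
continues meromorphically to $\Re s>-\hf$, with no pole at $s=0$ and at most
a simple pole at $s=1$. The dependence on $E$ is then standard \cite{V0}, and
follows from
\[
Z_g^\pm(s;E)=Z_g^\pm(s)+sE\,Z_g^\pm(s+1)
+{\sum_k}^{\pm}E_k^{-s}\Bigl[\Bigl(1-\frac E{E_k}\Bigr)^{-s}-1-\frac{sE}{E_k}\Bigr],
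\]
where $E_k=E_k(g)$. The bracket is $O(E_k^{-2})$, so the last series converges
normally near $s=0$. Taking the value and the derivative there, we get
\begin{align}
Z_g^\pm(0;E)&=Z_g^\pm(0)+E\,\Res_{s=1}Z_g^\pm,\label{Z0}\\
{\det}^\pm(H_g-E)&=\exp\bigl[-(Z_g^\pm)'(0)-E\,\FP_{s=1}Z_g^\pm\bigr]\,
{\prod_k}^{\pm}\Bigl(1-\frac E{E_k}\Bigr)\e^{E/E_k}.\label{WP}
\end{align}
These formulae extend both quantities to all complex $E$. Multiplying an
operator by $r$ multiplies its zeta functions by $r^{-s}$, so
\begin{equation}\label{SC}
{\det}^\pm[r(H_g-E)]=r^{Z_g^\pm(0;E)}\,{\det}^\pm(H_g-E).
\end{equation}
It is therefore enough to understand $Z_g^\pm(s)$ near $s=0$ and $s=1$.

\section{The asymptotic $g\to0$ problem}

\subsection{A uniform small-time bound}

Write $W=W(q,q)$ and $U=U_g(q)$. The exponential lies above its tangent lines
and obeys Jensen's inequality, so
\[
\e^{-tU}\bigl[1-t(W-U)\bigr]\ \le\ \e^{-tW}\ \le\
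\int_0^1\e^{-tU_g(q+\sqrt t\,\omega_\tau)}\,\dd\tau .
\]
Average over $\omega$ and integrate over $q$. On the right, the shift
$\sqrt t\,\omega_\tau$ disappears by translation invariance. Thus, for all
$t>0$,
\begin{equation}\label{GT}
0\le\theta_g^\cl(t)-\theta_g(t)\le
(4\pi t)^{-1/2}\int_{\mathbb R}t\,\bigl(\langle W\rangle-U\bigr)\,\e^{-tU}\,\dd q .
\end{equation}
(Both arguments are classical. The first inequality is that of Golden,
Thompson and Symanzik \cite{Go,Th,Sy}; the second is a linearized form of
Feynman's variational bound \cite{FH}. See also \cite{Si}.)

Now let $t\le1$. The odd moments of $\omega_\tau$ vanish, so for $n=M,N$ the
binomial formula gives
$\langle(q+\sqrt t\,\omega_\tau)^n\rangle-q^n\le Ct\,(1+|q|^{n-1})$.
Hence $\langle W\rangle-U\le Ct\,(1+|U_g'(q)|)$. Moreover
\[
\int_{\mathbb R}t\,\e^{-tU_g}\,\dd q\le\int_{\mathbb R}t\,\e^{-tq^M}\dd q\le C,
\qquad
\int_{\mathbb R}t\,|U_g'|\,\e^{-tU_g}\,\dd q=2 .
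\]
So eq.~(\ref{GT}) yields $0\le\theta_g^\cl-\theta_g\le Ct^{1/2}$.

For the skew function, the Gaussian factor in $K_t(q,-q)$ has integral $\hf$.
Since $0\le1-\e^{-x}\le x$ for $x\ge0$, and
$\langle W(q,-q)\rangle\le C(1+q^N)$, we have
\[
0\le\hf-\theta_g^\PP(t)\le
Ct\int_{\mathbb R}(4\pi t)^{-1/2}\e^{-q^2/t}(1+q^N)\,\dd q\le Ct .
\]
Together, the two bounds give
\begin{equation}\label{UB}
\bigl|\theta_g^\pm(t)-\hf\theta_g^\cl(t)\mp\tfrac14\bigr|\le Ct^{1/2}
\qquad(0<t\le1,\ \ 0\le g\le1).
\end{equation}

\subsection{The comparison formula}

We have $\theta_g^\pm\le\theta_0\le c\,t^{-\mu(M)}$, and $\theta_0$ decays
exponentially as $t\to+\infty$. Hence
\begin{equation}\label{MT}
Z_g^\pm(s)=\frac1{\Gamma(s)}\int_0^\infty\theta_g^\pm(t)\,t^{s-1}\,\dd t,
\end{equation}
both sides converging for $\Re s>\mu(M)$. When $g>0$ they even converge for
$\Re s>\mu(N)$, because $\theta_g^\cl=O(t^{-\mu(N)})$. When $g=0$,
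eq.~(\ref{UB}) shows that
$\Gamma(s)Z_0^\pm(s)-\frac{c}{2(s-\mu(M))}\mp\frac1{4s}$ is holomorphic for
$\Re s>-\hf$. This gives the continuation of $Z_0^\pm$ required in Sec.~2.2.

Let $g\downarrow0$ at fixed $t$. Monotone convergence in
eqs.~(\ref{TCL})--(\ref{TR}) gives $\theta_g^\cl\to\theta_0^\cl$ and
$\theta_g\to\theta_0$. As $\theta_0-\theta_g$ is the sum of the nonnegative
terms $\e^{-tE_k(0)}-\e^{-tE_k(g)}$, it follows that
$\theta_g^\pm\to\theta_0^\pm$ and that
\begin{equation}\label{EK}
E_k(g)\downarrow E_k(0)\qquad\text{for each }k .
\end{equation}
In particular, the double difference
\[
\Delta_g^\pm\defi(\theta_g^\pm-\theta_0^\pm)-\hf(\theta_g^\cl-\theta_0^\cl)
\]
tends to $0$ pointwise.

This difference also has a bound independent of $g$. For $t\le1$ we use
eq.~(\ref{UB}). For $t\ge1$ we use $|\theta_g^\pm-\theta_0^\pm|\le\theta_0$
and
\[
0\le\theta_0^\cl-\theta_g^\cl\le
(4\pi t)^{-1/2}\!\int_{\mathbb R}tq^N\e^{-tq^M}\dd q=Ct^{-\nu},\qquad
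\nu\defi\mu(M)+\frac{N-M}M .
\]
The outcome is
\begin{equation}\label{DOM}
|\Delta_g^\pm(t)|\le C\min(t^{1/2},t^{-\nu})\qquad(t>0).
\end{equation}

We now take Mellin transforms in the strip $\mu(M)<\Re s<\nu$, where all the
integrals converge absolutely. With
\begin{align}
X_g(s)&\defi\frac1{2\Gamma(s)}\int_0^\infty
(\theta_g^\cl-\theta_0^\cl)(t)\,t^{s-1}\,\dd t,\label{XD}\\
R_g^\pm(s)&\defi\frac1{\Gamma(s)}\int_0^\infty\Delta_g^\pm(t)\,t^{s-1}\,\dd t,\notag
\end{align}
eq.~(\ref{MT}) gives the comparison formula
\begin{equation}\label{CMP}
Z_g^\pm(s)-Z_0^\pm(s)=X_g(s)+R_g^\pm(s).
\end{equation}
By eq.~(\ref{DOM}), $R_g^\pm$ is holomorphic in the wider strip
$-\hf<\Re s<\nu$. The zero of $1/\Gamma(s)$ at the origin, and dominated
convergence, give respectively
\begin{equation}\label{REM}
R_g^\pm(0)=0,\qquad
R_g^\pm\xrightarrow[g\to0]{}0\ \text{ locally uniformly in }-\hf<\Re s<\nu .
\end{equation}
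The derivative of $R_g^\pm$ then tends to $0$ as well. Only $X_g$ remains to
be computed.

\section{Explicit formulae for the classical term}

\subsection{Exact evaluation}

Let $g>0$. Written out, eq.~(\ref{XD}) is
\[
X_g(s)=\frac1{2\sqrt\pi\,\Gamma(s)}\int_0^\infty\!\!\int_0^\infty
\e^{-tq^M}\bigl(\e^{-gtq^N}-1\bigr)\,t^{s-1/2}q\ \frac{\dd t\,\dd q}{t\,q}.
\]
Take $x=tq^N$ and $y=tq^M$ as variables. Then
$\frac{\dd x\,\dd y}{xy}=(N-M)\frac{\dd t\,\dd q}{tq}$, and
$t^{s-1/2}q=x^ay^b$ with $a+b=s-\hf$ and $Na+Mb=1$, that is,
\[
a=\frac{M\,(\mu(M)-s)}{N-M},\qquad b=\frac{N\,(s-\mu(N))}{N-M}.
\]
The integral factorizes. In the strip $\mu(M)<\Re s<\nu$ we have
$-1<\Re a<0<\Re b$. The $y$-integral is therefore $\Gamma(b)$, and one
integration by parts gives
$\int_0^\infty(\e^{-gx}-1)\,x^{a-1}\dd x=\Gamma(a)\,g^{-a}$. So
\begin{equation}\label{X}
X_g(s)=\frac{\Gamma(a)\,\Gamma(b)}{2\sqrt\pi\,(N-M)\,\Gamma(s)}\;g^{-a},
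\qquad g^{-a}=r^s\,v^{-b};
\end{equation}
the second equality comes from eq.~(\ref{VR}) and $(N+2)a+(M+2)b=2s$.

The function $X_g$ is thus meromorphic in $\mathbb C$. It is regular at $s=0$,
where $a>0$ and $1/\Gamma(s)$ cancels any pole of $\Gamma(b)$. Hence
eq.~(\ref{CMP}) provides the continuation of $Z_g^\pm$ required in Sec.~2.2,
and it holds throughout $-\hf<\Re s<\nu$.

\subsection{Expansions at $s=0$ and $s=1$}

At $s=0$ we have $a=j-\hf$ and $b=-j$, where $j\defi\frac{N+2}{2(N-M)}$.
As in \cite{V1}, we speak of type $\mathbf A_j$ if $j$ is an integer, and of
type $\mathbf N$ otherwise. Define $\beta$ and $S(v)$ by
\begin{equation}\label{X0}
r^{-s}X_g(s)=-\beta/N-S(v)\,s+O(s^2).
\end{equation}
For type $\mathbf N$, eq.~(\ref{X}) gives at once
\begin{equation}\label{SN}
\beta=0,\qquad
S(v)=-\frac{\Gamma(j-\hf)\,\Gamma(-j)}{2\sqrt\pi\,(N-M)}\,v^j .
\end{equation}
For type $\mathbf A_j$, we insert
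$\Gamma(-j+\epsilon)=\frac{(-1)^j}{j!\,\epsilon}\,[1+\psi(j+1)\,\epsilon+O(\epsilon^2)]$
with $\epsilon=\frac{Ns}{N-M}$, and $1/\Gamma(s)=s+\gamma s^2+O(s^3)$. This
gives
\begin{equation}\label{SA}
\begin{split}
\beta&=\frac{(-1)^{j-1}\Gamma(j-\hf)}{2\sqrt\pi\,j!}\,v^j=\binom{1/2}{j}v^j,\\
S(v)&=\frac\beta N\Bigl[\frac{N\psi(j+1)-M\psi(j-\hf)-N\log v}{N-M}+\gamma\Bigr]\\
&=\frac\beta{N-M}\Bigl[-\log v+\sum_{m=1}^j\frac1m
+\frac{2M}N\Bigl(\log2-\sum_{m=1}^{j-1}\frac1{2m-1}\Bigr)\Bigr].
\end{split}
\end{equation}

The point $s=1$ is needed only when $M=2$. Then $a=-\frac{2(s-1)}{N-2}$ and
$b=\hf+\frac{N(s-1)}{N-2}$, so
\[
X_g(s)=-\frac1{4(s-1)}\cdot\frac{\Gamma(1+a)\,\Gamma(b)\,g^{-a}}{\sqrt\pi\,\Gamma(s)} .
\]
At $s=1$ the second factor equals $1$, and its logarithmic derivative is
$[N\psi(\hf)-N\psi(1)+2\log g]/(N-2)$. Since $\psi(\hf)-\psi(1)=-2\log2$,
\begin{equation}\label{X1}
X_g(s)=-\frac1{4(s-1)}+\hf L_g+O(s-1),\qquad
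L_g\defi\frac{N\log2-\log g}{N-2}.
\end{equation}

Remark: eqs.~(\ref{SN}), (\ref{SA}) agree term by term with Sec.~4.1 of
\cite{V1}, where $\beta$ is the residue $\beta_{-1}(0)$ and $S(v)$ is the
{\sl improper action integral} $\int_0^\infty(q^N+vq^M)^{1/2}\dd q$.
The reason is that such integrals were themselves introduced through the
classical partition function (\cite{VQ}, Sec.~1.2.1), as
\begin{equation}\label{IA}
\int_0^\infty V^{1/2}\,\dd q\defi-\partial_s\Bigl[
\frac{\Gamma(s-\hf)}{2\sqrt\pi\,\Gamma(s)}\int_0^\infty V^{1/2-s}\,\dd q\Bigr]_{s=0}.
\end{equation}
For $V=q^N+vq^M$, Euler's Beta integral turns this bracket into
$r^{-s}X_g(s)$. We owe the use of $\theta^\cl$ to that work; what is added here
is the uniform control (\ref{REM}) of the remainder.

\section{Limiting forms of the spectral functions}

Let $\Omega\defi\mathbb C\setminus\{E_k(0)\}_{k\ge0}$. From now on, $A\sim B$
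means that $A/B\to1$ as $g\to0^+$, {\sl uniformly for $E$ in any compact subset
of $\Omega$}.

\subsection{The determinants}

Put $Y\defi Z_g^\pm-Z_0^\pm$, for either parity. At $s=0$,
eqs.~(\ref{CMP}), (\ref{REM}) and (\ref{X0}) give
\begin{equation}\label{Y0}
Y(0)=-\beta/N,\qquad -Y'(0)=S(v)+(\beta/N)\log r+o(1).
\end{equation}
At $s=1$, with $\delta_{M,2}$ the Kronecker symbol, we have
\begin{equation}\label{Y1}
\Res_{s=1}Y=-\tfrac14\,\delta_{M,2},\qquad
\FP_{s=1}Y=\hf\,\delta_{M,2}\,L_g+o(1).
\end{equation}
Indeed, if $M=2$ then $\nu=N/2>1$, and eqs.~(\ref{CMP}), (\ref{REM}),
(\ref{X1}) apply. If $M>2$ then $\mu(M)<1$, so the series $Z_0^\pm(1)$
converges, and $Y(1)\to0$ by eq.~(\ref{EK}).

The infinite product in eq.~(\ref{WP}) tends to its value at $g=0$, locally
uniformly in $E$. This follows from eq.~(\ref{EK}), because its $k$-th factor
is $1+O(E_k(0)^{-2})$ uniformly in $g$ for bounded $E$. Inserting
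eqs.~(\ref{Y0}), (\ref{Y1}) into eq.~(\ref{WP}), we obtain
\begin{equation}\label{ASP}
{\det}^\pm(H_g-E)\sim
r^{\beta/N}\,\e^{S(v)-\frac12\delta_{M,2}L_gE}\ {\det}^\pm(H_0-E).
\end{equation}
The product and the quotient of the two parities give the main result:
\begin{equation}\label{ASF}
\boxed{\begin{aligned}
\frac{\det(H_g-E)}{\det(H_0-E)}&\sim
v^{\frac{4\beta}{N(M+2)}}\,\e^{2S(v)}\,
\e^{-\delta_{M,2}\frac1{N-2}\left(\frac{N+2}4\log v+N\log2\right)E},\\[4pt]
{\det}^\PP(H_g-E)&\sim{\det}^\PP(H_0-E),
\end{aligned}}
\end{equation}
where $\beta$ and $S(v)$ are given by eq.~(\ref{SN}) for type $\mathbf N$ and
by eq.~(\ref{SA}) for type $\mathbf A_j$. We have used
$-\log g=\frac{N+2}4\log v$ for $M=2$.

To pass to the operators (\ref{SYM}), put $\lambda=-rE$. By
eqs.~(\ref{Z0}), (\ref{SC}), (\ref{Y0}) and (\ref{Y1}), the rescaling
multiplies the ratio of the determinants in eq.~(\ref{ASP}) by exactly
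$r^{-\beta/N-\delta_{M,2}E/4}$. When $M=2$ we have $r=v^{1/2}$ and
$\hf L_g+\frac14\log r=\frac N{4(N-2)}(\log v+2\log2)$. Therefore
\begin{equation}\label{AS}
\boxed{\ \frac{{\det}^\pm(\hat H(v)+\lambda)}{{\det}^\pm(\hat H_0(v)+\lambda)}\sim
\exp\Bigl[S(v)+\delta_{M,2}\,\frac{N\,v^{-1/2}\lambda}{4(N-2)}\,(\log v+2\log2)\Bigr].\ }
\end{equation}
As $0\in\Omega$, the uniformity in $E$ makes this valid for $v\to+\infty$ at
fixed $\lambda$, as well as at fixed $E$.

Remark: in the arXiv text of \cite{V1} (Sec.~5.1), the type $\mathbf A_j$ line
of eq.~(\ref{ASF}) has the opposite sign in the exponent
$\frac{4\beta}{N(M+2)}$. That is a slip in the last rescaling. Eq.~(\ref{AS}),
the law (\ref{SC}) and the value $Z(0)=-2\beta/N$ are all stated there, and
they imply the sign found here. Type $\mathbf N$ is not affected.

\subsection{The zeta functions}

Let $n$ be a positive integer and $E\in\Omega$. If $n>\mu(M)$,
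eq.~(\ref{EK}) and dominated convergence give the regular behaviors
\begin{equation}\label{ASR}
Z_g(n;E)\to Z_0(n;E),\qquad Z_g^\PP(n;E)\to Z_0^\PP(n;E).
\end{equation}
The only remaining case is $n=1$, $M=2$, where $E_k(0)=2k+1$. Dominated
convergence still applies to the series $Z_g^\pm(1;E)-Z_g^\pm(1)$, so
eq.~(\ref{Y1}) gives
\[
Z_g^\pm(1;E)=\hf L_g+\FP_{s=1}Z_0^\pm
+{\sum_k}^{\pm}\Bigl(\frac1{2k+1-E}-\frac1{2k+1}\Bigr)+o(1).
\]
In the difference of the two parities, $L_g$ cancels. As the alternating
series $Z_0^\PP(s)$ converges for $\Re s>0$, the skew part of eq.~(\ref{ASR})
holds in this case too. In the sum of the two parities,
$Z_0(s)=(1-2^{-s})\zeta(s)$ has finite part $\hf(\gamma+\log2)$, and the series
equals $\hf[\psi(\hf)-\psi(\frac{1-E}2)]$. Thus
\begin{equation}\label{Z1}
Z_g(1;E)=\frac{N\log2-\log g}{N-2}
-\frac12\Bigl[\psi\Bigl(\frac{1-E}2\Bigr)+\log2\Bigr]+o(1),
\end{equation}
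and in particular, at $E=0$,
\begin{equation}\label{RF}
\sum_{k=0}^\infty\frac1{E_k(g)}=-\frac{\log g}{N-2}
+\frac12\Bigl(\gamma+\frac{3N-2}{N-2}\log2\Bigr)+o(1).
\end{equation}
In \cite{V1} these formulae rested on the assumption that the determinant
asymptotics may be differentiated in $E$. No such assumption is needed here.

\subsection{Concluding remarks}

The intermediate WKB estimate of \cite{V1} (Sec.~3.2) was not used above, but
it also follows. For $\lambda>0$, let $S(\lambda,v)$ and $S_0(\lambda,v)$ be
the improper actions (\ref{IA}) for $V=q^N+vq^M+\lambda$ and $V=vq^M+\lambda$.
Divide the Mellin transform of $\e^{-\lambda t}\Delta_g^\pm(rt)$ by
$\Gamma(s)$, evaluate it term by term for $\Re s>1$, and continue to $s=0$.
The derivative there gives the identity
\[
\log\frac{{\det}^\pm(\hat H(v)+\lambda)}{{\det}^\pm(\hat H_0(v)+\lambda)}
=S(\lambda,v)-S_0(\lambda,v)
-\int_0^\infty\e^{-\lambda t/r}\Delta_g^\pm(t)\,\frac{\dd t}t .
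\]
By eq.~(\ref{DOM}) and dominated convergence, the last integral tends to $0$
uniformly in $\lambda>0$. Comparison with eq.~(\ref{AS}) then yields the
large-$v$ form of the trinomial action (\cite{V1}, Sec.~4.2) as a consequence.

Our argument uses the positivity of the potential, hence real $g>0$, which is
the setting of \cite{V1}. It does not address the later extension to complex
coupling in \cite{V2}.

\end{document}
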